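\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cSS}{\mathcal{SS}}
\newcommand{\FSS}{\mathcal{FSS}}
\newcommand{\SP}{\mathrm{SP}_w}
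\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Products of strictly singular operators]{Products of strictly
singular operators and the order of spreading models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Androulakis, Dodos, Sirotkin and Troitsky proved that if the weakly
null Schreier spreading sequences of a Banach space fall into $n$
classes of $\cS_\xi$-equivalence, then any $n+1$ of its
$\cS_\xi$-strictly singular operators have a compact product. We
weaken the hypothesis and replace $n$ by an invariant of the
semilattice of spreading models. For $\xi=1$ this is the height of
the semilattice, and for $\xi\ge2$ it is an analogue of the Loewy
length, which can be much smaller. We show that both exponents are
optimal for every countable semilattice that occurs. For this we
construct a reflexive space whose spreading models are all equivalent
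to one another, but not to the basis of $c_0$ or of any $\ell_p$.
This answers a question of Argyros.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of strictly singular operators
that one has to multiply in order to get a compact operator.
V.D.~Milman \cite{Mil} showed that two are enough on $L_p[0,1]$ and on
$C[0,1]$. G.~Androulakis, P.~Dodos, G.~Sirotkin and V.G.~Troitsky
introduced the classes $\cSS_\xi(X)$ of $\cS_\xi$-strictly singular
operators and turned his argument into a general theorem
\cite[Theorem~4.1]{ADST}. Suppose that the weakly null Schreier
spreading sequences in $X$ form $n<\infty$ classes with respect to the
relation $\approx_\xi$ of uniform equivalence on sets from the
Schreier family $\cS_\xi$. Their theorem says that $T_n\cdots T_1S$ is
compact whenever $T_1,\dots,T_n\in\cSS_\xi(X)$ and $S$ is strictly
singular, and that $S$ may be omitted if $X$ does not contain
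$\ell_1$. It also has a version for ordinary equivalence and arbitrary
strictly singular operators, which we treat as the case
$\xi=\omega_1$. The later results on compact products that we know of
concern particular spaces, such as those of S.A.~Argyros and
P.~Motakis \cite{AM1}, those of Argyros, K.~Beanland and Motakis
\cite{ABM}, and the direct sums studied by N.J.~Laustsen and J.~Smith
\cite{LS}.

Here we determine the best exponent in terms of the semilattice
$L=\SP(X)$ of spreading models of weakly null sequences in $X$. Let
$h(L)$ be the largest number of elements in a chain of $L$. Write
$f\lhd e$ if $f<e$ and if $e\le f\vee g$ holds only when $e\le g$, and
let $\lambda(L)$ be the largest number of elements in a $\lhd$-chain.
Under the hypothesis of \cite{ADST} we have
$\lambda(L)\le h(L)\le n$. Our main result is Theorem~\ref{main}. A
simplified form of it is the following: \emph{the number $n$ can be
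replaced by $h(L)$ if $\xi=1$, and by $\lambda(L)$ if $\xi\ge2$.} For
$\xi=1$ nothing is assumed about $X$, and for $\xi\ge2$ it is enough to
have countably many classes, counted up to subsequences. If, for
instance, $L$ consists of the non-empty subsets of a $k$-element set,
then $\#L=2^k-1$, $h(L)=k$ and $\lambda(L)=1$. The bound $h(L)$ comes
from a short variation of the argument in \cite{ADST}. The bound
$\lambda(L)$ needs more, including the fact that the hypothesis
forces $\cSS_\xi(X)=\cSS_1(X)$. We also show that all operators in
$\cSS_1(X)$ are power compact as soon as $L$ has no infinite decreasing
sequence, even if $h(L)=\infty$ (Theorem~\ref{dcc}).

Both exponents are exact, for every $\xi$ and for every countable
semilattice that is of the form $\SP(X)$ (Corollary~\ref{exact}). For
$\xi=1$ the examples are reflexive. For $\xi\ge2$ they contain
$\ell_1$, and we obtain reflexive ones only when $L$ is a finite
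lattice. The case $\xi=1$ requires new spaces. Argyros asked whether a
reflexive space with only one spreading model, up to equivalence, must
have the basis of $c_0$ or of some $\ell_p$ as that model; see
\cite[Section~4]{AOST}, \cite[Problem~4]{DLT} and
\cite[Problem~1]{AM2}. Theorem~\ref{unique} shows that the answer is
negative. Sums of our counterexamples realize each of the above
semilattices in a reflexive space. This settles the case of a problem
of S.J.~Dilworth, E.~Odell and B.~Sar\i\ \cite{DOS} that was left open
by D.H.~Leung and W.-K.~Tang \cite{LeT}.

Our Banach spaces are infinite dimensional, real or complex, and our
terminology is that of \cite{LT}. For subsets of $\N$ we write $E<F$ if
$\max E<\min F$, and $r\le F$ if $r\le\min F$. The same notation is
used for finitely supported vectors through their supports. The
\term{Schreier families} $\cS_\xi$ of D.~Alspach and Argyros \cite{AA}
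begin with $\cS_1=\{F\subseteq\N\mid\#F\le F\}$. The family
$\cS_{\xi+1}$ consists of the unions of sets $F_1<\dots<F_d$ from
$\cS_\xi$ with $d\le F_1$. For a countable limit ordinal $\xi$ one
fixes $\xi_r\nearrow\xi$ and lets $\cS_\xi$ consist of the sets $F$ such
that $r\le F\in\cS_{\xi_r}$ for some $r$. We let $\cS_{\omega_1}$ be
the family of all finite subsets of $\N$. Throughout,
$1\le\xi\le\omega_1$. Two standard facts will be needed.

\begin{remark}\label{schreier}
\begin{enumerate}
\item If $F\in\cS_\xi$, then $\cS_\xi$ contains all subsets of $F$,
  and it contains $\{n_i\mid i\in F\}$ for every sequence
  $n_1<n_2<\cdots$ in $\N$.
\item If $\xi<\zeta$, then there is $r$ such that $r\le F\in\cS_\xi$
  implies $F\in\cS_\zeta$.
\end{enumerate}
\end{remark}

\section{Spreading models and some order relations}

For basic sequences we write $(x_n)\approx_\xi(y_n)$ if there is a
constant $K$ such that
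\begin{equation}\label{eqxi}
 K^{-1}\Bignorm{\sum_{i\in F}a_ix_i}\le\Bignorm{\sum_{i\in F}a_iy_i}
 \le K\Bignorm{\sum_{i\in F}a_ix_i}
\end{equation}
for all $F\in\cS_\xi$ and all scalars $a_i$. A seminormalized basic
sequence $(x_n)$ generates the \term{spreading model} $(\tilde x_n)$ if
$\norm{\sum_{i=1}^da_ix_{k_i}}\to\norm{\sum_{i=1}^da_i\tilde x_i}$ as
$k_1<\dots<k_d$ tend to infinity, for all $d$ and all scalars $a_i$.
Every seminormalized weakly null sequence has a basic subsequence
$(x_n)$ which generates a spreading model and satisfies
$(x_n)\approx_1(\tilde x_n)$. This spreading model is $1$-spreading
and suppression $1$-unconditional; see \cite{BL}.

Let $\SP(X)$ be the set of equivalence classes of spreading models of
seminormalized weakly null sequences in $X$, with $f\le e$ meaning that
$e$ dominates $f$. For $e\in\SP(X)$ let $\norm{\cdot}_e$ be the norm on
$c_{00}$ given by a normalized representative. Any two elements $e,f$
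have a least upper bound $e\vee f$, whose norm is equivalent to
$\max(\norm{\cdot}_e,\norm{\cdot}_f)$; see \cite{AOST} and
\cite[Fact~1.1]{DOS}. Thus $\SP(X)$ is a semilattice. A countable
semilattice is isomorphic to some $\SP(X)$ if and only if it has no
infinite strictly increasing sequence. The necessity is due to Sar\i\
\cite{Sari} and the sufficiency to Leung and Tang \cite{LeT}.

\begin{definition}
Let $L$ be a semilattice and $e,f\in L$. We write $f\lhd e$ if $f<e$
and
\[
 e\le f\vee g\ \Longrightarrow\ e\le g\qquad\text{for every }g\in L.
\]
We denote by $h(L)$ the supremum of the numbers $m$ for which there are
elements $c_1>\dots>c_m$ in $L$, and by $\lambda(L)$ the supremum of
those for which there are elements $c_1\rhd\dots\rhd c_m$. Both are $0$
if $L$ is empty.
\end{definition}

The relation $\lhd$ is modelled on the notion of a superfluous
submodule, so that $\lambda$ corresponds to the Loewy length and $h$ to
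the composition length.

\begin{example}\label{boolean}
If $L$ is a finite chain, then $\lambda(L)=h(L)=\#L$. Let $P_k$ be the
semilattice of non-empty subsets of $\{1,\dots,k\}$. If $f<e$ in $P_k$,
then $g=e\setminus f$ shows that $f\lhd e$ fails. Hence $h(P_k)=k$ and
$\lambda(P_k)=1$. An infinite antichain with a largest element added
has $h=2$ and $\lambda=1$.
\end{example}

\begin{definition}
A Banach space has the \term{$\cS_\xi$-spreading property} if each of
its seminormalized weakly null sequences has a basic subsequence
$(x_n)$ which generates a spreading model and satisfies
$(x_n)\approx_\xi(\tilde x_n)$.
\end{definition}

Every space has the $\cS_1$-spreading property. By
Remark~\ref{schreier}, the relation $(x_n)\approx_\xi(\tilde x_n)$
passes to subsequences, and the $\cS_\zeta$-spreading property implies
the $\cS_\xi$-spreading property for $\xi<\zeta$.

We now compare this property with the hypothesis of \cite{ADST}. A
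seminormalized basic sequence $(x_n)$ is called \term{Schreier
spreading} there if $(x_i)_{i\in F}$ and $(x_i)_{i\in G}$ are uniformly
equivalent for $F,G\in\cS_1$ with $\#F=\#G$. Let $n_\xi(X)$ be the
number of $\approx_\xi$-classes of weakly null Schreier spreading
sequences in $X$. Let $\nu_\xi(X)$ be the least cardinality of a family
$\cZ$ of basic sequences such that every seminormalized weakly null
sequence in $X$ has a subsequence that is $\approx_\xi$-equivalent to a
member of $\cZ$. Then $\nu_\xi(X)\le n_\xi(X)$.

\begin{proposition}\label{count}
If $\nu_\xi(X)\le\aleph_0$, then $X$ has the $\cS_\xi$-spreading
property. If $X$ has this property, then $\#\SP(X)=\nu_\xi(X)$.
\end{proposition}

\begin{proof}
Let $\cZ$ be a countable family as above, and let $(x_n)$ be a
seminormalized weakly null basic sequence with spreading model
$(\tilde x_n)$. For $z=(z_i)\in\cZ$ and $K\in\N$, let $A_{z,K}$ be the
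set of increasing sequences $(m_i)$ in $\N$ for which $(x_{m_i})$ and
$(z_i)$ satisfy \eqref{eqxi}. These sets are closed in the product
topology. Their union is Borel and contains a subsequence of every
increasing sequence. By the Galvin--Prikry theorem \cite{GP} it
contains all increasing sequences from some infinite set $N$. By
Baire's theorem there are $z$, $K$ and $m_1<\dots<m_r$ in $N$ such that
every increasing sequence from $N$ that starts with $m_1,\dots,m_r$
lies in $A_{z,K}$.

Letting $m_{r+1}\to\infty$, we see that $(\tilde x_i)$ and $(z_i)$
satisfy \eqref{eqxi} for all $F\in\cS_\xi$ with $r+1\le F$. Hence for
any one such sequence $(m_i)$ we have
$(x_{m_{r+i}})_i\approx_\xi(\tilde x_i)$, with constant $K^2$. This
proves the first assertion.

For each $d$, all $d$-element sets with a large enough minimum belong
to $\cS_\xi$. Therefore $\approx_\xi$-equivalent sequences generate
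equivalent spreading models, and $\#\SP(X)\le\nu_\xi(X)$. If $X$ has
the $\cS_\xi$-spreading property, then representatives of the elements
of $\SP(X)$ can serve as $\cZ$.
\end{proof}

\begin{remark}
Theorem~4.1 of \cite{ADST} is stated for $n_\xi(X)$, but its
application to $L_p[0,1]$ counts classes up to subsequences, as
$\nu_\xi(X)$ does. The distinction matters: $\nu_\xi(\ell_2)=1$, while
$n_\xi(\ell_2)$ is infinite for $\xi\ge2$.

Indeed, for $0<\beta<1$ the functions $v_j=\cos jt$, $j\ge0$, form a
seminormalized basic sequence in $H=L_2([-\pi,\pi],\abs t^{-\beta}dt)$
\cite{Bab}, and $\norm{\sum_{j=m}^{2m-1}v_j}^2$ is of order
$m^{1+\beta}$. Let $(u_i)$ be the basis of $\ell_2$, and put
$y_i=(u_i,2^{-j/2}v_j)\in\ell_2\oplus H$ for $i\in A_j=[2^j,2^{j+1})$.
This sequence is basic and weakly null. If $a$ is supported by
$F\in\cS_1$ and $\min F\in A_k$, then the Cauchy--Schwarz inequality
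gives
$2^{-j/2}\sum_{i\in A_j}\abs{a_i}\le2^{(k+1-j)/2}\norm a_2$ for
$j\ge k$. So $(y_i)\approx_1(u_i)$. On the other hand,
$\sum_{j=m}^{2m-1}2^{-j/2}\sum_{i\in A_j}y_i$ is supported by a set in
$\cS_2$ and has norm of order $m^{(1+\beta)/2}$. Thus different values
of $\beta$ give different classes.

The positive results below apply with either way of counting. The
examples in Section~\ref{s:opt} satisfy $\nu_\xi(X)=\#\SP(X)$.
\end{remark}

\section{Classes of strictly singular operators}

Following \cite{ADST}, we call an operator $T$ on $X$
\term{$\cS_\xi$-strictly singular}, and write $T\in\cSS_\xi(X)$, if for
every basic sequence $(x_n)$ and every $\varepsilon>0$ there are
$F\in\cS_\xi$ and a non-zero $x\in[x_i]_{i\in F}$ with
$\norm{Tx}\le\varepsilon\norm x$. Thus $\cSS_{\omega_1}(X)$ is the
ideal $\cSS(X)$ of strictly singular operators. The classes increase
with $\xi$. They all contain the ideal $\FSS(X)$ of finitely strictly
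singular operators, that is, of those $T$ for which, given
$\varepsilon>0$, every subspace of large enough finite dimension
contains a vector with $\norm{Tx}<\varepsilon\norm x$.

Rosenthal's $\ell_1$ theorem \cite{Ros} has the following well-known
consequence: \emph{if $S$ is strictly singular and $(x_n)$ is bounded,
then $(Sx_n)$ has a weakly Cauchy subsequence.} Otherwise a subsequence
of $(Sx_n)$ would be equivalent to the basis of $\ell_1$. The
corresponding subsequence of $(x_n)$ would be so too, and $S$ would be
an isomorphism on its span.

\begin{proposition}\label{collapse}
If $X$ has the $\cS_\xi$-spreading property, then
$\cSS_\xi(X)=\cSS_1(X)$.
\end{proposition}

\begin{proof}
Suppose that $T\in\cSS_\xi(X)\setminus\cSS_1(X)$. There are
$\varepsilon>0$ and a normalized basic sequence $(x_n)$ such that
\begin{equation}\label{below}
 \Bignorm{\sum_{i\in F}a_iTx_i}\ge\varepsilon\Bignorm{\sum_{i\in F}a_ix_i}
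 \qquad(F\in\cS_1).
\end{equation}
This is inherited by subsequences. So we may assume that $(Tx_n)$ is
weakly Cauchy, and that $(x_n)$ is either weakly Cauchy or equivalent
to the basis of $\ell_1$. Put $d_n=x_{2n+1}-x_{2n}$. If $F\in\cS_1$,
then $\bigcup_{i\in F}\{2i,2i+1\}\in\cS_1$, so $(d_n)$ satisfies
\eqref{below} too. The sequence $(d_n)$ is seminormalized and basic,
and it is weakly null or equivalent to the basis of $\ell_1$. The
sequence $(Td_n)$ is seminormalized and weakly null.

Pass to a subsequence so that both sequences are
$\approx_\xi$-equivalent to their spreading models. For a sequence
equivalent to the basis of $\ell_1$ this is automatic. By
\eqref{below} the two spreading models are equivalent. Hence
$(d_n)\approx_\xi(Td_n)$, which contradicts $T\in\cSS_\xi(X)$.
\end{proof}

\begin{proposition}\label{drop}
Let $T\in\cSS_1(X)$. Suppose that $(x_n)$ and $(Tx_n)$ are
seminormalized weakly null basic sequences with spreading models in the
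classes $e$ and $f$, respectively. Then $f<e$. If $X$ has the
$\cS_2$-spreading property, then $f\lhd e$.
\end{proposition}

\begin{proof}
Since $T$ is bounded, $f\le e$. If $f=e$, then a subsequence satisfies
$(x_n)\approx_1(Tx_n)$, which is impossible. So $f<e$.

For the second assertion, pass to a subsequence so that $(x_n)$ and
$(Tx_n)$ are $\approx_2$-equivalent to their spreading models. Suppose
that $e\le f\vee g$ and $e\not\le g$ for some $g\in\SP(X)$. Choose $C$
with
\[
 \norm a_e\le C\max(\norm a_f,\norm a_g)\qquad(a\in c_{00}),
\]
and choose $a^k\in c_{00}$ with $\norm{a^k}_e=1$ and
$\norm{a^k}_g\le2^{-k-1}/C$. The norms are spreading, so we may assume
that the supports of the vectors $a^k$ are successive sets in $\cS_1$.
Then the vectors $y_k=\sum_ia^k_ix_i$ form a basic sequence.

Let $G\in\cS_1$ and $a=\sum_{k\in G}t_ka^k$. By suppression
unconditionality, $\abs{t_k}\le\norm a_e$ for all $k\in G$. Hence
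$C\norm a_g\le\frac12\norm a_e$, and therefore
$\norm a_e\le C\norm a_f$. Since $\supp a\in\cS_2$, it follows that
\[
 \Bignorm{\sum_{k\in G}t_ky_k}\le C'\Bignorm{T\sum_{k\in G}t_ky_k},
\]
where $C'$ depends neither on $G$ nor on $(t_k)$. This contradicts
$T\in\cSS_1(X)$.
\end{proof}

\section{Compact products}

An operator is \term{completely continuous} if it sends weakly null
sequences to norm null sequences. It then sends weakly Cauchy sequences
to convergent ones.

\begin{theorem}\label{main}
Let $1\le\xi\le\omega_1$, and let $X$ be a Banach space with the
$\cS_\xi$-spreading property. This is no restriction if $\xi=1$, and it
holds whenever $\nu_\xi(X)$ or $n_\xi(X)$ is countable. Put
\[
 n=\begin{cases}
   h(\SP(X))&\text{if }\xi=1,\\
   \lambda(\SP(X))&\text{if }\xi\ge2.
 \end{cases}
\]
If $n<\infty$ and $T_1,\dots,T_n\in\cSS_\xi(X)$, then $T_n\cdots T_1$
is completely continuous. Consequently, $T_n\cdots T_1S$ is compact for
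every $S\in\cSS(X)$. If $X$ contains no copy of $\ell_1$, then
$T_n\cdots T_1$ itself is compact.
\end{theorem}

\begin{proof}
By Proposition~\ref{collapse}, every $T_j$ belongs to $\cSS_1(X)$. Put
$U_0=I$ and $U_j=T_j\cdots T_1$. If $U_n$ is not completely continuous,
then there is a weakly null sequence $(x_k)$ with
$\inf_k\norm{U_nx_k}>0$. For $0\le j\le n$ the sequence $(U_jx_k)_k$ is
seminormalized and weakly null. After passing to a subsequence, it is
basic and generates a spreading model, of class $e_j$ say.

Proposition~\ref{drop} gives $e_0>e_1>\dots>e_n$. If $\xi\ge2$, then
$X$ has the $\cS_2$-spreading property, and the same proposition gives
$e_0\rhd e_1\rhd\dots\rhd e_n$. In either case the chain has $n+1$
elements, contrary to the definition of $n$. So $U_n$ is completely
continuous.

If $(y_k)$ is bounded, then $(Sy_k)$ has a weakly Cauchy subsequence,
and so does $(y_k)$ if $X$ contains no copy of $\ell_1$. The last two
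assertions follow.
\end{proof}

When $\SP(X)$ has arbitrarily long finite chains, a category argument
can take the place of counting.

\begin{theorem}\label{dcc}
Suppose that $\SP(X)$ has no infinite strictly decreasing sequence.
Then for every sequence $(T_j)$ in $\cSS_1(X)$ there is $n$ such that
$T_n\cdots T_1$ is completely continuous. In particular, every operator
in $\cSS_1(X)$ has a compact power.
\end{theorem}

\begin{proof}
Suppose that no $U_n=T_n\cdots T_1$ is completely continuous. Let $V$
be the Banach space of weakly null sequences in $X$ with the supremum
norm, and fix a free ultrafilter $\mathcal U$ on $\N$. The sets
\[
 V_n=\bigl\{(x_k)\in V\mid\lim\nolimits_{\mathcal U}\norm{U_nx_k}=0\bigr\}
\]
are proper closed subspaces of $V$. By Baire's theorem some
$(x_k)\in V$ belongs to none of them. A diagonal argument gives a
subsequence along which, for every $n$, a tail of $(U_nx_k)_k$ is
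seminormalized and basic and generates a spreading model. By
Proposition~\ref{drop} the classes of these spreading models decrease
strictly, a contradiction. Finally, if $T^n$ is completely continuous
and $T$ is strictly singular, then $T^{n+1}$ is compact.
\end{proof}

\section{Applications of Theorems~\ref{main} and~\ref{dcc}}

\subsection{}
Proposition~\ref{count} shows that if $n_\xi(X)$ is finite, then
$\lambda(\SP(X))\le h(\SP(X))\le n_\xi(X)$. So Theorem~\ref{main}
contains all parts of \cite[Theorem~4.1]{ADST}. It also applies to
spaces with infinitely many spreading models, such as those that
realize the last semilattice of Example~\ref{boolean}.

\subsection{}
For $k\in\N$ and $1<p<\infty$, Dilworth, Odell and Sar\i\
\cite[Section~2]{DOS} constructed a reflexive direct sum $X$ of $k$
Lorentz spaces $d(w_i,p)$ with submultiplicative weights, such that
$\SP(X)$ is $P_k$ with a new largest element added. By \cite{ACL},
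every normalized block sequence in $d(w_i,p)$ has a subsequence
equivalent to the basis of $\ell_p$ or of $d(w_i,p)$. Hence $X$ has the
$\cS_{\omega_1}$-spreading property. Counting classes gives compactness
of products of $2^k$ strictly singular operators on $X$. Since
$\lambda(\SP(X))=2$, two operators are in fact enough, for every $k$.

\subsection{}
The class $\cSS_1(X)$ need not be closed under addition \cite{OT}.
However, it is norm closed and stable under multiplication by bounded
operators, and the sum of two of its members lies in $\cSS_2(X)$; see
\cite[Proposition~2.4]{ADST} and \cite{Pop}. By
Proposition~\ref{collapse}, it is therefore a closed ideal whenever $X$
has the $\cS_2$-spreading property.

\subsection{}
The next corollary extends \cite[Proposition~5.3]{ADST}, and we deduce
it from power compactness in the same way.

\begin{corollary}
Suppose that $X$ has the $\cS_\xi$-spreading property and that $\SP(X)$
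has no infinite strictly decreasing sequence. Then every non-zero
$T\in\cSS_\xi(X)$ has a non-trivial hyperinvariant subspace.
\end{corollary}

\begin{proof}
By Proposition~\ref{collapse} and Theorem~\ref{dcc}, some power $T^m$
is compact. If $T$ is not injective, take its kernel. Otherwise
$T^m\ne0$, so $T^m$ has a non-trivial hyperinvariant subspace by
Lomonosov's theorem \cite{Lom} or by its real version \cite{Hoo,Sir}.
This subspace is hyperinvariant for $T$.
\end{proof}

\section{Banach spaces with a unique spreading model}

Call a $C^2$ function $\phi\colon[0,\infty)\to[1,\infty)$ a
\term{gauge} if $\phi(0)=1$, $0\le\phi'\le\frac12$ and
$-\frac12\le\phi''\le0$. By concavity,
\begin{equation}\label{gauge}
 \phi(u)\le\phi(u+v)\le\phi(u)+\phi(v)-1\le\phi(u)\phi(v).
\end{equation}
Put $M(0)=0$ and $M(t)=t^2\phi(\log\frac1t)$ for $0<t\le1$. Then
$M''=2\phi-3\phi'+\phi''\ge0$, $M(1)=1$, and $M(t)/t\to0$ as $t\to0$.
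So $M$ is an Orlicz function, and \eqref{gauge} gives
\begin{gather}
 \alpha^2M(t)\le M(\alpha t)\le M(\alpha)M(t)
   \qquad(0\le\alpha,t\le1),\label{M1}\\
 M(\alpha t)\le2\alpha^2M(t)\qquad(0\le t\le\alpha\le1).\label{M2}
\end{gather}
Let $\norm\cdot_M$ be the Luxemburg norm of $\ell_M$. We have
$\norm a_2\le\norm a_M$. By convexity, $\sum M(\abs{a_i})\le2$ implies
$\norm a_M\le2$ for vectors with $\norm a_\infty\le1$. The sum of $m$
unit vectors of $\ell_M$ has norm $o(m)$.

Let $B$ be the set of finitely supported sequences $b\ge0$ such that
$\sum b_i\abs{v_i}\le\norm v_M$ for all $v\in c_{00}$. The set $B$
norms $\ell_M$, its members have coordinates at most $1$, and it is
stable under replacing coordinates by zero. We define norms
$\norm\cdot_{(s)}$, $s\in\N$, on $c_{00}$ by the equations
\begin{equation}\label{norm}
 \norm x_{(s)}=\max\Bigl\{\norm x_\infty,\
   \sup\ \frac12\sum_{i=1}^db_i\norm{E_ix}_{(s_i)}\Bigr\}.
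\end{equation}
Here $E_1<\dots<E_d$ run over finite intervals, $E_ix$ is the
restriction of $x$ to $E_i$, $b$ runs over the members of $B$ with
$\norm b_\infty\le1/s$, and
\[
 s_1=1,\qquad s_i=\max E_{i-1}\quad(i\ge2).
\]
To solve the equations, start with $\norm\cdot_\infty$ for every $s$
and iterate the right-hand side. The iterates increase and are bounded
by the $\ell_1$ norm, and we take their limits. The resulting norms are
$1$-unconditional, they are non-increasing in $s$, and the unit vectors
have norm one. Write $\norm x=\norm x_{(1)}$, and let $X_\phi$ be the
completion of $c_{00}$ in this norm. By \eqref{norm},
\begin{equation}\label{pieces}
 \bigl\lVert\bigl(\norm{E_ix}_{(s_i)}\bigr)_{i=1}^d\bigr\rVert_M\le2\norm x
 \qquad(E_1<\dots<E_d).
\end{equation}
A larger gauge gives a larger set $B$, and hence larger iterates. Thus
\emph{if $\psi\le\phi$, then the formal identity from $X_\phi$ to
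$X_\psi$ has norm one.}

This is a case of saturation under constraints, a method of Odell and
Th.~Schlumprecht \cite{OS}. The condition on $s_i$ follows the very
fast growing sequences of \cite{AM1,ABM}, and the number $\alpha$ in
Lemma~\ref{lower} is modelled on the $\alpha$-index used there. The
point here is to take the coefficients from the dual of an Orlicz space
satisfying \eqref{M1} and \eqref{M2}.

\begin{lemma}\label{flat}
Let $x_1<\dots<x_n$ have norm at most one, and let $s\ge2n^3$. Then
$\norm{\sum_ka_kx_k}_{(s)}\le4\norm a_2$ for all scalars $a_k$.
\end{lemma}

\begin{proof}
Let $\norm a_2=1$ and $x=\sum a_kx_k$. Then $\norm x_\infty\le1$.
Consider one of the sums in \eqref{norm}. Let $I_k$ be the set of those
$i$ for which $E_i$ meets the support of $x_k$ and of no other $x_l$.
Let $J$ be the set of those $i$ for which $E_i$ meets at least two
supports. If $i\in J$, then $E_i$ contains $\max\supp x_k$ for some
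$k$. So $\#J\le n$, and since $\norm x\le n$, the terms with $i\in J$
contribute at most $n^2/s$.

For $i\in I_k$ put $v_i=\frac12\norm{E_ix_k}_{(s_i)}$. The
corresponding term is $b_i\abs{a_k}v_i$, and \eqref{pieces} gives
\begin{equation}\label{modular}
 \sum_{i\in I_k}M(v_i)\le1.
\end{equation}
In particular $\sum_{i\in I_k}b_iv_i\le1$. So all the sets $I_k$ with
$\abs{a_k}<1/n$ together contribute at most $1$. Since $M(t)\ge t^2$,
each $I_k$ has at most $n^2$ elements with $v_i>1/n$. All such indices
together contribute at most $n^3/s$.

For the remaining indices we have $v_i\le1/n\le\abs{a_k}$. By
\eqref{M2} and \eqref{modular}, the sum of $M(\abs{a_k}v_i)$ over them
is at most $2\sum\abs{a_k}^2=2$. As $b\in B$, they contribute at most
$2$. The total is at most $3+2n^3/s\le4$.
\end{proof}

\begin{lemma}\label{upper}
If $2n^3\le x_1<\dots<x_n$ have norm at most one, then
$\norm{\sum_ka_kx_k}\le10\norm a_M$ for all scalars $a_k$.
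\end{lemma}

\begin{proof}
Let $\norm a_M=1$ and $x=\sum a_kx_k$. Consider a non-zero sum in
\eqref{norm} with $s=1$, and define $I_k$, $J$ and $v_i$ as before. Let
$i_0$ be the first index with $E_ix\ne0$. Its term is at most
$\frac12\norm x$. By \eqref{M1} and \eqref{modular},
\[
 \sum_k\sum_{i\in I_k}M(\abs{a_k}v_i)\le\sum_kM(\abs{a_k})\le1,
\]
so the indices in $\bigcup_kI_k$ contribute at most $1$.

It remains to consider $i\in J$ with $i>i_0$. For these we have
$s_i\ge\max E_{i_0}\ge2n^3$. Put
\[
 G_i=\{k\mid E_ix_k\ne0\},\qquad
 \beta_i=\Bigl(\sum_{k\in G_i}\abs{a_k}^2\Bigr)^{1/2}\le1.
\]
Lemma~\ref{flat} gives $\norm{E_ix}_{(s_i)}\le4\beta_i$. By the first
inequality in \eqref{M1} we have
$\abs{a_k}^2M(\beta_i)\le\beta_i^2M(\abs{a_k})$ for $k\in G_i$. Hence
$M(\beta_i)\le\sum_{k\in G_i}M(\abs{a_k})$. Each $k$ belongs to at most
two of these sets $G_i$, because the interval $E_i$ must then contain
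$\min\supp x_k$ or $\max\supp x_k$. So $\sum M(\beta_i)\le2$ and
$\sum b_i\beta_i\le2$, and these indices contribute at most $4$.

We conclude that $\norm x\le\frac12\norm x+5$.
\end{proof}

\begin{lemma}\label{lower}
Every normalized block sequence $(x_k)$ in $X_\phi$ has a subsequence
that dominates the unit vector basis of $\ell_M$.
\end{lemma}

\begin{proof}
Put $\alpha=\inf_s\limsup_k\norm{x_k}_{(s)}$. We claim that $\alpha>0$.
Suppose not. As the norms are non-increasing in $s$, we then have
$\norm{x_k}_{(r_k)}\to0$, where $r_k=\min\supp x_k$. Fix $s$ such that
$\norm{x_k}_{(s)}<\frac14$ for all large $k$. In particular
$\norm{x_k}_\infty<\frac14$ for these $k$. Since the sum of $m$ unit
vectors of $\ell_M$ has norm $o(m)$, there is $m$ such that no member
of $B$ has more than $m$ coordinates exceeding $1/s$.

Consider a sum in the equation \eqref{norm} for $\norm{x_k}$. The terms
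with $b_i\le1/s$ contribute at most $\norm{x_k}_{(s)}$. The term of the
first index with $E_ix_k\ne0$ is at most $\frac12$. At most $m$ other
terms are non-zero, and each of them has $s_i\ge r_k$. Hence for large
$k$
\[
 1=\norm{x_k}\le\tfrac14+\tfrac12+m\norm{x_k}_{(r_k)},
\]
which is impossible. This proves the claim.

Now choose $k_1<k_2<\cdots$ inductively so that
$\norm{x_{k_j}}_{(s_j)}\ge\alpha/2$, where $s_1=1$ and
$s_j=\max\supp x_{k_{j-1}}$. Apply \eqref{pieces} with $E_j$ the
smallest interval containing $\supp x_{k_j}$. We obtain
$\norm{\sum_ja_jx_{k_j}}\ge\frac\alpha4\norm a_M$.
\end{proof}

\begin{theorem}\label{unique}
For every gauge $\phi$ the space $X_\phi$ is reflexive and has a
$1$-unconditional basis. If a normalized basic sequence in $X_\phi$
generates a spreading model $(\tilde x_i)$, then there is $\delta>0$
such that
\[
 \delta\norm a_M\le\Bignorm{\sum_ia_i\tilde x_i}\le10\norm a_M
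 \qquad(a\in c_{00}).
\]
If $\phi$ is unbounded, for example if $\phi(u)=1+u/2$, then this
unique spreading model is not equivalent to the unit vector basis of
$c_0$ or of any $\ell_p$.
\end{theorem}

\begin{proof}
For block sequences the estimates follow from Lemmas~\ref{upper} and
\ref{lower}. In particular, no block sequence is equivalent to the
basis of $c_0$ or $\ell_1$. So $X_\phi$ is reflexive by James' theorem.
Every normalized basic sequence is then weakly null, and has a
subsequence whose distance to a normalized block sequence tends to
zero. This gives the estimates in general.

Finally, $M(t)/t^p\to0$ as $t\to0$ for every $p<2$, while
$M(t)/t^2\to\infty$ if $\phi$ is unbounded. So the basis of $\ell_M$ is
not equivalent to that of $\ell_p$ for $p\le2$. It dominates the basis
of $\ell_2$, which excludes $c_0$ and $\ell_p$ for $p>2$.
\end{proof}

Theorem~\ref{unique} answers the question of Argyros, and also its
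countable version \cite[Problem~1.6]{DOS}. The constant $\delta$ cannot
be chosen independently of the sequence when $\phi$ is unbounded, since
a uniformly unique spreading model is always $c_0$ or $\ell_p$
\cite{AOST}.

\section{Optimality of the exponents}\label{s:opt}

Throughout this section $L$ is a non-empty countable semilattice with
no infinite strictly increasing sequence. Every non-empty subset of $L$
then has a least upper bound, which is already the least upper bound of
finitely many of its elements. In particular, $L$ has a largest element
$\top$.

\begin{theorem}\label{optimal}
\begin{enumerate}
\item\label{o1} There is a reflexive space $X$ with an unconditional
  basis and $\SP(X)\cong L$ that has the following property. For every
  chain $c_1>\dots>c_m$ in $L$ there are
  $T_1,\dots,T_{m-1}\in\cSS_1(X)$ such that $T_{m-1}\cdots T_1$ is not
  completely continuous.
\item\label{o2} If $c_1\rhd\dots\rhd c_m$ in $L$, then there are a
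  space $Y$ with the $\cS_{\omega_1}$-spreading property and
  $\SP(Y)\cong L$, and operators $T_1,\dots,T_{m-1}\in\FSS(Y)$, such
  that $T_{m-1}\cdots T_1$ is not completely continuous.
\item\label{o3} If $L$ is finite and has a least element, then $Y$ can
  be taken reflexive.
\end{enumerate}
\end{theorem}

We first represent $L$ by gauges. The relation $\lhd$ is what makes
part (iii) of the next lemma compatible with the other two parts.

\begin{lemma}\label{gauges}
Let $m\ge1$ and $c_1\rhd\dots\rhd c_m$ in $L$. There are unbounded
gauges $\phi_e$, $e\in L$, such that
\begin{enumerate}
\item $\max(\phi_e,\phi_f)\le\phi_{e\vee f}\le\phi_e+\phi_f$ for all
  $e,f\in L$;
\item $\phi_e/\phi_f$ is unbounded whenever $e\not\le f$;
\item $\phi_{c_{i+1}}(u)/\phi_{c_i}(u)\to0$ as $u\to\infty$, for
  $1\le i<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in L$ the set
\[
 C_g=\{c_i\mid c_i\le g\}\cup\{g\}\cup\{g\vee c_i\mid1\le i\le m\}
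\]
is a chain with at most $m+1$ elements. Let $\rho_g(e)$ be the number
of elements $y\in C_g$ with $e\not\le y$. These elements form an
initial segment of $C_g$. Hence
$\rho_g(e\vee f)=\max(\rho_g(e),\rho_g(f))$, and $\rho_g(e)>\rho_g(g)$
whenever $e\not\le g$.

We also have $\rho_g(c_i)>\rho_g(c_{i+1})$. To see this we need
$y\in C_g$ with $c_{i+1}\le y$ and $c_i\not\le y$. If $c_i\le g$, take
$y=c_{i+1}$. Otherwise take $y=g\vee c_{i+1}$, which works because
$c_{i+1}\lhd c_i$.

Let $(g_j)_{j\ge1}$ list every element of $L$ infinitely often. Put
$t_0=1$ and define recursively
\[
 A_j=2+\sum_{l<j}A_l^{m+2},\qquad t_j=2^{j+1}A_j^{m+2}t_{j-1}.
\]
Let $\gamma_j(e)=A_j^{1+\rho_{g_j}(e)}$, so that
$A_j\le\gamma_j(e)\le A_j^{m+2}$, and set
\[
 \phi_e(u)=1+\sum_{j\ge1}\gamma_j(e)\bigl(1-\exp(-u/t_j)\bigr).
\]
Since $\sum_j\gamma_j(e)/t_j\le\frac12$ and $t_j\ge1$, this is a gauge.
Part (i) holds because
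$\gamma_j(e\vee f)=\max(\gamma_j(e),\gamma_j(f))$. Next,
$\sum_{l>j}\gamma_l(e)t_j/t_l\le1$, and so
\[
 \tfrac12\gamma_j(e)\le\phi_e(t_j)\le A_j+\gamma_j(e)\le2\gamma_j(e).
\]
Thus $\phi_e$ is unbounded. If $e\not\le f$ and $g_j=f$, then
$\phi_e(t_j)/\phi_f(t_j)\ge A_j/4$, which proves (ii). Finally,
$\gamma_l(c_{i+1})\le\gamma_l(c_i)/A_l$ for all $l$. Hence
$\phi_{c_{i+1}}\le A_j+\phi_{c_i}/A_j$ for every $j$, and (iii)
follows.
\end{proof}

Let $M_e$ be the Orlicz function of $\phi_e$. The basis of $\ell_{M_f}$
dominates that of $\ell_{M_e}$ if and only if $M_e/M_f$ is bounded, as
one sees by testing on constant vectors and using \eqref{M1}. By
Lemma~\ref{gauges} this happens exactly when $e\le f$. Moreover,
$\norm\cdot_{M_{e\vee f}}$ is equivalent to
$\max(\norm\cdot_{M_e},\norm\cdot_{M_f})$.

\begin{proof}[Proof of Theorem~\ref{optimal}\eqref{o1}]
Apply Lemma~\ref{gauges} with $m=1$, and write $X_e=X_{\phi_e}$ and
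$Z=X_\top$. Enumerate $L$, so that its elements label the coordinates
of $Z$, or finitely many of them if $L$ is finite. Let $X$ be the space
of families $x=(x(e))_{e\in L}$ with $x(e)\in X_e$ and
$\hat x=(\norm{x(e)})_{e\in L}\in Z$, normed by
$\norm x=\norm{\hat x}_Z$. Since $Z$ and the spaces $X_e$ are reflexive
and have $1$-unconditional bases, the same is true of $X$.

By Theorem~\ref{unique}, the basis of each $\ell_{M_e}$ represents an
element of $\SP(X)$. To prove that $\SP(X)\cong L$, we show that there
are no other elements. Let $(x_k)$ be a normalized weakly null sequence
in $X$ whose spreading model has norm $\norm\cdot_*$. Pass to a
subsequence so that all the limits
\[
 c(e)=\lim_k\norm{x_k(e)},\qquad
 N_e(a)=\lim_{k_1<k_2<\cdots,\ k_1\to\infty}\Bignorm{\sum_ia_ix_{k_i}(e)}
\]
exist. The basis of $Z$ is boundedly complete, so $c\in Z$ and
$\norm c\le1$. By Theorem~\ref{unique},
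\begin{equation}\label{Ne}
 \delta_e\norm a_{M_e}\le N_e(a)\le10c(e)\norm a_{M_e},
\end{equation}
where $\delta_e>0$ if $c(e)>0$.

By a gliding hump argument we may assume, after passing to a
subsequence and making a norm null perturbation, that $x_k=y_k+z_k$,
where $y_k$ is the part of $x_k$ in the first $n_{k-1}$ summands, $z_k$
lies in the summands numbered from $n_{k-1}+1$ to $n_k$, and
$\hat y_k\to c$ in $Z$. Here $(n_k)$ is strictly increasing. In
particular, the tails of the vectors $y_k$ are uniformly small. If
$c\ne0$, let $g$ be the least upper bound of $I=\{e\mid c(e)>0\}$. Then
\eqref{Ne} gives
\begin{equation}\label{ypart}
 \limsup_{k_1\to\infty}\Bignorm{\sum_ia_iy_{k_i}}
 \le\bigl\lVert(N_e(a))_e\bigr\rVert_Z\le10\norm a_{M_g}.
\end{equation}
If $c=0$, the left-hand side is zero.

Suppose first that $\norm{z_k}\to0$. Then $c\ne0$ and
$\norm a_*\le10\norm a_{M_g}$. On the other hand,
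$\norm a_*\ge\delta_e\norm a_{M_e}$ for $e\in I$, and $g$ is the least
upper bound of a finite subset of $I$. So $\norm\cdot_*$ is equivalent
to $\norm\cdot_{M_g}$.

Otherwise we may assume that $(\hat z_k)$ is a seminormalized block
sequence in $Z$. Since $\norm{\sum a_kz_k}=\norm{\sum a_k\hat z_k}_Z$,
we may also assume that $(z_k)$ generates a spreading model equivalent
to the basis of $\ell_{M_\top}$. Together with \eqref{ypart} this gives
$\norm a_*\le C\norm a_{M_\top}$. For the reverse estimate, delete the
first $n_{k_1-1}$ summands from $\sum a_ix_{k_i}$. This does not
increase the norm, and it leaves $\sum a_iz_{k_i}$ plus a vector that
tends to zero as $k_1\to\infty$. So $\norm\cdot_*$ is equivalent to
$\norm\cdot_{M_\top}$. Hence $\SP(X)\cong L$.

For $f<e$ let $P$ be the coordinate projection of $X$ onto $X_e$, let
$J\colon X_e\to X_f$ be the formal identity, and put $T_{e,f}=JP$. We
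claim that $T_{e,f}\in\cSS_1(X)$. If not, then $T_{e,f}$ satisfies
\eqref{below} for some normalized basic sequence $(x_n)$. Since $X_e$
is reflexive, we may assume that $(Px_n)$ converges weakly. Put
$d_n=P(x_{2n+1}-x_{2n})$. For $F\in\cS_1$ we have
\[
 \Bignorm{\sum_{i\in F}a_iJd_i}
 \ge\varepsilon\Bignorm{\sum_{i\in F}a_i(x_{2i+1}-x_{2i})}
 \ge\varepsilon\Bignorm{\sum_{i\in F}a_id_i}.
\]
So $(d_n)$ and $(Jd_n)$ are seminormalized and weakly null, and a
spreading model of $X_f$ dominates a spreading model of $X_e$. By
Theorem~\ref{unique} this means that $e\le f$, a contradiction.

Given $c_1>\dots>c_m$, put $T_i=T_{c_i,c_{i+1}}$. The product
$T_{m-1}\cdots T_1$ maps the basis of $X_{c_1}$, which is weakly null,
onto the basis of $X_{c_m}$.
\end{proof}

The spaces for the other two parts are sums of Lorentz spaces and of
Orlicz spaces, as in \cite{DOS,LeT}, now with the gauges of
Lemma~\ref{gauges}. The analysis of sequences in the Lorentz case goes
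back to \cite{ACL}. We include it because we need equivalence of
subsequences, and not only of spreading models.

To recognize finitely strictly singular operators we use a lemma of
Milman \cite{Mil}: every $n$-dimensional subspace of $c_0$ contains a
non-zero vector that attains its supremum norm on at least $n$
coordinates. It has the following consequence. Let $E$ and $F$ be
symmetric sequence spaces whose unit vectors form a basis, with
$E\ne c_0$. A bounded formal identity from $E$ to $F$ is finitely
strictly singular provided that
\begin{equation}\label{fss}
 \sup\{\norm a_F\mid\norm a_E=1,\ \norm a_\infty\le\delta\}\to0
 \quad\text{as }\delta\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{optimal}\eqref{o2}]
Take the gauges given by Lemma~\ref{gauges} for $c_1,\dots,c_m$. Put
$W_e(0)=0$ and $W_e(t)=\sqrt t\,\phi_e(\log t)$ for $t\ge1$. Then
$W_e(1)=1$, $0<W_e'\le1$, $W_e''=t^{-3/2}(\phi_e''-\phi_e/4)<0$, and
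$W_e(t)/t\to0$. So $w_e(n)=W_e(n)-W_e(n-1)$ is a Lorentz weight. Let
$D_e=d(w_e,1)$. Its basis is weakly null, and
\[
 \norm a_{D_e}=\sum_na_n^*w_e(n)
 =\int_0^\infty W_e\bigl(\#\{n\mid\abs{a_n}>t\}\bigr)\,dt,
\]
where $a^*$ is the decreasing rearrangement of $\abs a$. By this
formula and Lemma~\ref{gauges}, the basis of $D_f$ dominates that of
$D_e$ exactly when $e\le f$, and in that case with constant one. Also
$\norm a_{D_{e\vee f}}\le\norm a_{D_e}+\norm a_{D_f}$.

We need two estimates. By \eqref{gauge} we have
$W_e(kn)\le W_e(k)W_e(n)$. Writing $\abs a$ and $v$ as integrals of
indicator functions, we deduce that for disjointly supported vectors
$x_k$ with $x_k^*\le v=v^*$,
\begin{equation}\label{L1}
 \Bignorm{\sum_ka_kx_k}_{D_e}\le\norm a_{D_e}\norm v_{D_e}.
\end{equation}
If $u$ and $r$ are disjointly supported and $\#\supp u\le N$, then
\begin{equation}\label{L2}
 \norm{u+r}_{D_e}\ge\norm u_{D_e}+\sum_nr_n^*w_e(N+n)
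 \ge\norm u_{D_e}+\norm r_{D_e}-N\norm r_\infty.
\end{equation}

Let $Y=(\sum_{e\in L}D_e)_{\ell_1}$, and let $(y_k)$ be a
seminormalized weakly null sequence in $Y$. We show that it has a
subsequence equivalent to the basis of some $D_g$. We may assume that
the vectors $y_k$ have finite disjoint supports in $L\times\N$, and that
$y_k(e)^*$ converges pointwise to some $v(e)$ for every $e$. By Fatou's
lemma, $v\in Y$. Form $v_k$ from $y_k$ by lowering the modulus of the
$n$-th largest coordinate of $y_k(e)$ to $v(e)_n$ whenever it exceeds
that number. Put $r_k=y_k-v_k$. Then $v_k(e)^*\le v(e)$. Since
$v(e)\in c_0$, we also have $\norm{r_k(e)}_\infty\to0$ for every $e$.

The sequence $(r_k)$ is the image of $(y_k)$ under a diagonal
contraction, so it is weakly null. If it were not norm null, then by
applying \eqref{L2} inductively, each time in the finitely many
summands met by the vectors already chosen, we would find a subsequence
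equivalent to the basis of $\ell_1$. Thus $\norm{r_k}\to0$, and after
passing to a subsequence $(y_k)$ is equivalent to $(v_k)$.

In particular $v\ne0$. Let $g$ be the least upper bound of
$I=\{e\mid v(e)\ne0\}$. By \eqref{L1},
$\norm{\sum a_kv_k}\le\norm v\norm a_{D_g}$. For $e\in I$ the numbers
$\norm{v_k(e)}_\infty$ are eventually bounded away from zero, so a tail
of $(v_k)$ dominates the basis of $D_e$. As $g$ is the least upper
bound of a finite subset of $I$, a tail of $(v_k)$ is equivalent to the
basis of $D_g$. This basis is symmetric. Hence $Y$ has the
$\cS_{\omega_1}$-spreading property, and $\SP(Y)\cong L$.

By part (iii) of Lemma~\ref{gauges}, for every $\varepsilon>0$ there is
$C$ with $W_{c_{i+1}}\le\varepsilon W_{c_i}+C$. Then
\[
 \norm a_{D_{c_{i+1}}}\le\varepsilon\norm a_{D_{c_i}}+C\norm a_\infty.
\]
So the formal identity from $D_{c_i}$ to $D_{c_{i+1}}$ satisfies
\eqref{fss}. Let $T_i\in\FSS(Y)$ be its composition with the projection
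onto $D_{c_i}$. Then $T_{m-1}\cdots T_1$ maps the basis of $D_{c_1}$
onto that of $D_{c_m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}\eqref{o3}]
Let $o$ be the least element of $L$. Replace $\phi_o$ by the constant
gauge $1$. This preserves (i)--(iii) of Lemma~\ref{gauges} and makes
$\ell_{M_o}=\ell_2$. Put $Y=\bigoplus_{e\in L}\ell_{M_e}$.

Let $(x_k)$ be a normalized block sequence in $\ell_{M_e}$. By
\eqref{M1},
\[
 \norm a_2\le\Bignorm{\sum_ka_kx_k}_{M_e}\le\norm a_{M_e}.
\]
If $\inf_k\norm{x_k}_\infty>0$, then $(x_k)$ is equivalent to the basis
of $\ell_{M_e}$. Otherwise pass to a subsequence with
$\norm{x_k}_\infty\le2^{-k}$, and let $\norm a_2=1$. The terms $a_kx_k$
with $\abs{a_k}<2^{-k}$ have a sum of norm at most $1$. By \eqref{M2}
the other terms have a sum of norm at most $2$. So this subsequence is
equivalent to the basis of $\ell_{M_o}$.

It follows that $Y$ is reflexive, and that every seminormalized weakly
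null sequence in $Y$ has a subsequence equivalent to the basis of some
$\ell_{M_g}$. So $Y$ has the $\cS_{\omega_1}$-spreading property and
$\SP(Y)\cong L$.

Given $0<\varepsilon<1$, choose $0<\delta\le\varepsilon$ such that
$M_{c_{i+1}}\le\varepsilon^2M_{c_i}$ on $[0,\delta]$. If
$\norm a_{M_{c_i}}=1$ and $\norm a_\infty\le\delta$, then \eqref{M1}
gives $\sum_nM_{c_{i+1}}(\abs{a_n}/\varepsilon)\le1$. Thus \eqref{fss}
holds, and we define the operators $T_i$ as before.
\end{proof}

\begin{corollary}\label{exact}
Consider all Banach spaces $X$ with the $\cS_\xi$-spreading property
and with $\SP(X)\cong L$. The least $n$ such that, on each of them,
every product $T_n\cdots T_1$ of operators from $\cSS_\xi(X)$ is
completely continuous, is $h(L)$ if $\xi=1$ and $\lambda(L)$ if
$\xi\ge2$. No such $n$ exists if that number is infinite. The same is
true for the compactness of the products $T_n\cdots T_1S$ with
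$S\in\cSS(X)$. It is also true for the compactness of $T_n\cdots T_1$ on
the reflexive spaces of the class, provided that $\xi=1$ or that $L$ is
a finite lattice.
\end{corollary}

\begin{proof}
Only the statement about $S$ requires more than Theorems~\ref{main}
and~\ref{optimal}. Add a summand $\ell_1$ to the space of
Theorem~\ref{optimal}\eqref{o1} or \eqref{o2}. By the Schur property of
$\ell_1$, this changes neither $\SP$ nor the spreading properties.
Extend the operators $T_i$ by zero. They remain in $\cSS_1$ and $\FSS$,
respectively, by the same proofs.

Let $S$ be the projection onto $\ell_1$ followed by the formal identity
into $X_{c_1}$ or $D_{c_1}$. It is strictly singular, in the first case
because $X_{c_1}$ is reflexive, and in the second by \eqref{fss}, since
$W_{c_1}(t)/t\to0$. The product $T_{m-1}\cdots T_1S$ maps the basis of
$\ell_1$ onto a normalized basic sequence, so it is not compact.
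\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{dcc} is also the right one. If $L$
contains an infinite sequence $c_1>c_2>\cdots$, then on the space of
Theorem~\ref{optimal}\eqref{o1} the operators $T_j=T_{c_j,c_{j+1}}$
belong to $\cSS_1$, and no product $T_n\cdots T_1$ is completely
continuous.
\end{remark}

For $\xi\ge2$ we have not determined which semilattices occur in spaces
that have the $\cS_\xi$-spreading property and do not contain $\ell_1$.
The smallest undecided case is the following.

\begin{question}
Is there a reflexive space $X$ with the $\cS_2$-spreading property such
that $\SP(X)\cong P_2$?
\end{question}

\end{document}
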